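\documentclass[12pt]{amsart}
\usepackage{amssymb, amscd, amsmath, amsthm}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\newcommand{\Z}{\mathbb Z}
\newcommand{\wt}[1]{{\widetilde{#1}}}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\MCyl}{MCyl}

\begin{document}

\title{assembling aspherical $PD_4$-pairs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Davis and Hillman showed that an aspherical $PD_4$-pair with fundamental group $\pi$
can be built from 4-discs and $PD_4$-pairs of groups, using 1-handles and mapping
cylinders of homology equivalences, exactly when $H^2(\pi;\Z\pi)=0$.
We give a short proof which needs no decomposition theory for $PD_3$-complexes.
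The handles are found by dualizing a two-term chain complex, and duality for the
pieces is read off from one commutative square.
We also recover their three structure theorems.
\end{abstract}

\maketitle

Throughout, $(X,Y)$ is a finite $PD_4$-pair with $X$ connected and aspherical.
It has fundamental group $\pi=\pi_1X$ and orientation character $w$.
The components of $Y$ are $Y_1,\dots,Y_m$, and $\nu_i$ is the image of $\pi_1Y_i$ in $\pi$.
When $Y$ is aspherical and $\pi_1$-injective we have a $PD_4$-pair of groups.
Davis and Hillman \cite{DH} determined when the general case reduces to this one.

\begin{mainthm}
$H^2(\pi;\Z\pi)=0$ if and only if $(X,Y)$ is homotopy equivalent to a pair obtained
from a disjoint union of copies of $(D^4,S^3)$ and $PD_4$-pairs of groups
by attaching 1-handles and mapping cylinders of $\Z\pi_1N$-homology equivalences
onto boundary components $N$.

In this case one may first attach all the 1-handles, obtaining an aspherical
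$PD_4$-pair $(X',Y')$ with $\pi_1$-injective boundary, and then the mapping cylinders
of $\Z\nu_i$-homology equivalences $f_i:Y_i\to Y_i'$.
If $Y$ is $\pi_1$-injective then the condition holds and $(X,Y)\simeq(X',Y')$.
\end{mainthm}

They give further information according to the cohomological dimension of $\pi$.
We keep their lettering. All decompositions are up to homotopy equivalence of pairs.

\begin{maintheorem}\label{A}
If $\pi$ is the free group $F(r)$ then $Y$ is connected, and $(X,Y)$ is a boundary
connected sum of the cone on a $PD_3$-homology sphere and pairs
$(E(r_i)\cup\MCyl(f_i),N_i)$ with $\sum r_i=r$.
Here $N_i$ is indecomposable, $E(r_i)$ is $\natural^{r_i}D^3\times S^1$ or
$\natural^{r_i}D^3\tilde\times S^1$, and $f_i:N_i\to\partial E(r_i)$ is a
$\Z F(r_i)$-homology equivalence.
\end{maintheorem}

\begin{maintheorem}\label{B}
If $\cd\pi\leq2$ then $Y$ is connected, and $(X,Y)$ is a boundary connected sum of
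the cone on a $PD_3$-homology sphere and finite aspherical $PD_4$-pairs $(X_i,N_i)$
in which $N_i$ is aspherical or an $S^2$-bundle over $S^1$.
\end{maintheorem}

\begin{maintheorem}\label{C}
If $\cd\pi=3$ and $H^2(\pi;\Z\pi)=0$ then $\pi$ is the free product of $r\geq1$ duality
groups of dimension 3 and a free group $F(s)$.
With at most $r+s-1$ exceptions the $\nu_i$ are $PD_3$-groups.
If $r+s=1$ then $\pi$ and the $\nu_i$ form a $PD_4$-pair of groups.
\end{maintheorem}

(Parts (3) and (4) of their Theorem C are contained in the Main Theorem.)

The argument of \cite{DH} begins by splitting each $Y_i$ into indecomposable summands.
These are matched with the free factors of $\pi$ by computing $H^1(\pi;\Z\pi)$ and
extending derivations, and the matching is recorded in a bipartite graph,
which has to be shown connected.
Duality for the pieces comes from a theorem on removing 1-handles,
which rests on a recognition criterion from \cite{DH1}.
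Free groups and duality groups are treated separately.
Related arguments in dimension 3 appear in \cite[Chapter 13]{Hi20} and \cite{Hi26}.

We take from \cite{DH} the isomorphism $H^1(X;\Z\pi)\cong H^1(Y;\Z\pi)$ and the idea of
comparing the free factors of $\pi$ with those of the $\nu_i$,
but we leave the boundary until last.
Relative to their one-ended free factors, $K(\pi,1)$ and $\sqcup K(\nu_i,1)$ are finite graphs,
and these graphs have equivalent cochain complexes.
Dualizing shows that one graph may be exchanged for the other (Lemma \ref{split}),
which locates all the handles at once.
Naturality of the cap product then gives duality for the pieces (Lemma \ref{pieces}).
These two steps are the new ones.
The maps $f_i$ come from the obstruction theory of Hendriks \cite{He},
which is also used in \cite{DH}, and we include the argument.
Apart from standard homotopy theory, the Main Theorem depends only on the theorems
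of Grushko, Kurosh and Stallings.

One convention needs comment.
We use ``$PD_4$-pair of groups'' in the sense of Bieri and Eckmann \cite{BE},
so the boundary groups are of type $FP$ but are not required to be finitely presented.
The conventions of \cite{DH} ask for finite complexes, although the $PD_3$-groups there
are likewise obtained only from finite projective resolutions (see \cite[Theorem 2(7)]{DH}).
Nothing is lost by our choice: if there is any assembly from finite pieces,
then the pieces constructed here are finite.
This is so whenever the $\nu_i$ are finitely presented,
for instance if $Y$ is $\pi_1$-injective or $\pi$ is free.

Standard facts are collected in \S1.
We find the pieces in \S2 and construct degree-1 maps in \S3.
The Main Theorem and Theorem \ref{C} are proved in \S4, and Theorems \ref{A} and \ref{B} in \S5.
The last section deals with finiteness.

\section{notation and terminology}

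Spaces are CW-complexes, and maps are replaced by inclusions into mapping cylinders
when convenient.
A space or pair is \emph{finite} if it has the homotopy type of a finite one.
The terms \emph{aspherical} and \emph{$\pi_1$-injective} apply to each component.
If $U$ maps to $X$ then $\wt U$ is the pullback of the universal cover of $X$.
\emph{Homology and cohomology have coefficients in $\Lambda=\Z\pi$ unless others are shown.}
Thus $H_*(U)=H_*(\wt U;\Z)$.
We suppress the $w$-twisted conjugation which turns left modules into right modules.

A pair $(U,V)$ is a \emph{$PD_n$-pair} with fundamental class $z\in H_n(U,V;\Z^w)$
if the cap products with $z$ and $\partial z$ give isomorphisms
\begin{gather*}
H^q(U;M)\cong H_{n-q}(U,V;M),\qquad H^q(U,V;M)\cong H_{n-q}(U;M),\\
H^q(V;M')\cong H_{n-1-q}(V;M')
\end{gather*}
for all local systems $M$ on $U$ and $M'$ on $V$.
If $V$ is empty then $U$ is a \emph{$PD_n$-complex}.
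If $U$ is connected and aspherical, and $V$ is aspherical and $\pi_1$-injective,
then $(U,V)$ is a \emph{$PD_n$-pair of groups}.
Since $\wt X$ is contractible, duality for $(X,Y)$ gives
\begin{equation}\label{van}
H^q(X,Y)\cong H_{4-q}(X)=0\quad\text{for }q\leq3
\end{equation}
and
\begin{equation}\label{perf}
H_1(Y)\cong H_2(X,Y)\cong H^2(\pi;\Z\pi).
\end{equation}
By \eqref{perf}, $H^2(\pi;\Z\pi)=0$ exactly when the kernels of the maps
$\pi_1Y_i\to\nu_i$ are all perfect.

It is well known that one need not check every duality isomorphism
(compare \cite{BE} and \cite{KQS}).

\begin{lemma}\label{crit}
Let $U=K(G,1)$, where $G\leq\pi$ has type $FP$, and let $z\in H_4(U,V;\Z^w)$.
Suppose that $V$ is either $\pi_1$-injective or a $PD_3$-complex with fundamental class
$\partial z$.
If $\cap z:H^q(U)\to H_{4-q}(U,V)$ is bijective for all $q$ then $(U,V)$ is a $PD_4$-pair.
\end{lemma}

\begin{proof}
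Since $\Z G$ is a direct summand of the $\Z G$-module $\Lambda$, the chain map
$\cap z:C^{4-*}(U;\Z G)\to C_*(U,V;\Z G)$ is a homology isomorphism.
Its domain is equivalent to a finite projective complex and its target is a
nonnegative free complex, so it is a chain homotopy equivalence.
Hence so is its transpose, which up to sign and homotopy is the cap product
$C^{4-*}(U,V;\Z G)\to C_*(U;\Z G)$.
Thus the first two dualities hold for all $\Z G$-modules,
and by the five lemma so does the third.
This suffices when $V$ is $\pi_1$-injective, since a module over a subgroup of $G$
is a direct summand of the restriction of the induced module.
\end{proof}

The next fact is also noted in the proof of \cite[Theorem 8]{DH}.

\begin{lemma}\label{wedge}
If a wedge $U\vee V$ of connected spaces is finite then so are $U$ and $V$.
\end{lemma}

\begin{proof}
Both are retracts, and so are finitely dominated.
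The retraction onto $\pi_1U$ carries Wall's finiteness obstruction \cite{WaF}
for $U\vee V$ to that for $U$,
because the contribution of $V$ factors through $\wt K_0(\Z)=0$.
\end{proof}

A connected $PD_3$-complex $N$ is homotopy equivalent to $N_o\cup e^3$,
where $(N_o,S^2)$ is a $PD_3$-pair \cite[Theorem 2.4]{WaP}.
We recall the construction, since it needs no finiteness.
Take $N$ to be 3-dimensional, and let $u$ be a cocycle generating $H^3(N;\Z\pi_1N)\cong\Z$.
Form $N_o$ from $N^{(2)}\vee S^2$ by attaching each 3-cell $c$ of $N$ along
$\partial c-u(c)[S^2]$, and attach $e^3$ along $S^2$.
Then $N_o\cup e^3\simeq N$, and $u$ becomes cohomologous to the cocycle dual to $e^3$.
So $e^3$ has coefficient $\pm1$ in the fundamental cycle,
and the five lemma gives duality for $(N_o,S^2)$.

Connected sums are formed, and 1-handles $D^1\times D^3$ are attached,
along discs in such cells $e^3$.
These operations preserve duality, by the usual Mayer--Vietoris argument
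\cite[Theorem 2.1]{WaP}.
A 1-handle joining two components of the ambient space gives a boundary connected sum $\natural$.

\section{finding the pieces}

Let $G$ be a finitely generated torsion-free group.
By the theorems of Grushko and Stallings, $G\cong G_1*\dots*G_r*F(s)$,
where each $G_j$ is finitely generated and has one end,
that is, $H^q(G_j;\Z G_j)=0$ for $q\leq1$.
By Kurosh's theorem every one-ended subgroup of $G$ is conjugate into some $G_j$.
(See \cite{DD} for these results.)
The \emph{standard model} of $K(G,1)$ is built from the \emph{core} $\sqcup K(G_j,1)$
by adding one vertex, an edge from this vertex to each component of the core,
and $s$ loops at the vertex.
The core is empty if $G$ is free.

The groups $\pi$ and $\nu_i$ are finitely generated and torsion-free.
Let $X_0$ be the standard model of $K(\pi,1)$, with core $Z$.
Let $B=\sqcup B_i$ be the disjoint union of the standard models $B_i$ of the $K(\nu_i,1)$,
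and let $K$ be the union of their cores.
The inclusion of $Y$ factors up to homotopy as
\[
Y\longrightarrow B\overset{\phi}\longrightarrow X_0\simeq X,
\]
and the pair $(B,Y)$ is 1-connected.
By Kurosh's theorem we may take $\phi$ to be cellular with $\phi(K)\subset Z$.
The module $\Lambda$ is free over the ring of any subgroup,
and $H^0$ and $H^1$ of a finitely generated group commute with direct sums.
Therefore
\begin{equation}\label{ends}
H^q(Z)=H^q(K)=0\quad\text{for }q\leq1.
\end{equation}

\begin{lemma}\label{split}
The map $X^*=Z\cup_KB\to X_0$ given by $\phi$ and the inclusion of $Z$
is a homotopy equivalence.
\end{lemma}

\begin{proof}
Let $q\leq1$.
The composite $H^q(X_0)\to H^q(B)\to H^q(Y)$ is bijective by \eqref{van},
and the second map is injective since $(B,Y)$ is 1-connected.
So the first map is bijective.
By \eqref{ends}, so is $\phi^*:H^q(X_0,Z)\to H^q(B,K)$.

The cellular complexes $C_*(B,K)$ and $C_*(X_0,Z)$ consist of finitely generated free
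$\Lambda$-modules and vanish outside degrees 0 and 1.
Hence $\phi^*$ is a chain homotopy equivalence between their duals.
Dualizing again, $\phi_*:H_*(B,K)\to H_*(X_0,Z)$ is an isomorphism.
By excision and the five lemma $H_*(X^*)\cong H_*(X_0)$, so $\wt{X^*}$ is acyclic.

But $\wt{X^*}$ is obtained by adding vertices and edges to $\wt Z$,
whose components are contractible.
It therefore has the homotopy type of an acyclic graph, and is contractible.
The lemma follows from Whitehead's theorem.
\end{proof}

We now identify $X$ with $Z\cup_KB$, so that $Y\subset B\subset X$ and $Z\cap B=K$.
For any coefficients there is a map
\[
\beta:H_*(X,Y)\to H_*(X,B)\cong H_*(Z,K).
\]
Let $z=\beta[X]\in H_4(Z,K;\Z^w)$.
Let $Z_j=K(G_j,1)$ be the components of $Z$, and put $K_j=K\cap Z_j$.
Each $Z_j$ is finite, by Lemma \ref{wedge}.

\begin{lemma}\label{pieces}
If $H^2(\pi;\Z\pi)=0$ then each $(Z_j,K_j)$ is a $PD_4$-pair of groups,
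and $z$ is the sum of their fundamental classes.
\end{lemma}

\begin{proof}
By naturality of the cap product, the square
\[
\begin{CD}
H^q(X) @>{\cap[X]}>{\cong}> H_{4-q}(X,Y)\\
@VVV @VV{\beta}V\\
H^q(Z) @>{\cap z}>> H_{4-q}(Z,K)
\end{CD}
\]
commutes.
The left map is bijective for $q\geq2$, since $X$ is obtained from $Z$ by adding
vertices and edges.
The right map is bijective for $q\geq3$, since $(B,Y)$ is 1-connected.
So the bottom map is bijective for $q\geq3$.

For $q\leq2$ both groups in the bottom row vanish.
The first does so by \eqref{ends} and because $H^2(Z)\cong H^2(X)=0$.
The second does so because the components of $\wt Z$ and $\wt K$ are contractible.
Now apply Lemma \ref{crit} to each component.
\end{proof}

\section{degree-1 maps}

The first assertion below is essentially due to Hendriks \cite{He},
and the second is \cite[Lemma 15]{DH}.

\begin{lemma}\label{deg}
Let $P$ and $Q$ be connected $PD_3$-complexes, and let
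$\theta:\pi_1P\to\nu=\pi_1Q$ be an epimorphism respecting the orientation characters.
Suppose that $[P]$ and $[Q]$ have the same image in $H_3(\nu;\Z^w)$.
Then $\theta$ is induced by a map $f:P\to Q$ with $f_*[P]=[Q]$.
If $\ker\theta$ is perfect then $f$ is a $\Z\nu$-homology equivalence.
\end{lemma}

\begin{proof}
Attach 3-cells to $Q$ to obtain $W$ with $\pi_2W=0$.
We may assume that $P$ is 3-dimensional, so $\theta$ is induced by a map $g:P\to W$.
A $K(\nu,1)$ is obtained from $W$ by attaching cells of dimension at least 4,
so the kernel of $H_3(W;\Z^w)\to H_3(\nu;\Z^w)$ is the image of $\pi_3W$.
After changing $g$ on the cell $e^3$ of $P$ by an element of $\pi_3W$,
we may therefore assume that $g_*[P]=[Q]$ in $H_3(W;\Z^w)$.

The only obstruction to deforming $g$ into $Q$ lies in $H^3(P;L)$,
where $L=\pi_3(W,Q)=C_3(W,Q;\Z\nu)$.
Since $\theta$ is onto, duality gives
\[
H^3(P;L)\cong\Z^w\otimes_{\Z\nu}L=H_3(W,Q;\Z^w).
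\]
The obstruction cocycle is the map induced by $g$ on cellular 3-chains,
so it corresponds to the image of $g_*[P]=[Q]$, which is zero.
Thus $g$ is homotopic to a map $f:P\to Q$.
As $H_3(Q;\Z^w)\to H_3(W;\Z^w)$ is injective, $f_*[P]=[Q]$.

Suppose that $\ker\theta$ is perfect, and use coefficients $\Z\nu$.
Then $f$ induces isomorphisms on $H_0$ and $H^0$, and also on $H_1$, which vanishes for both spaces.
Every derivation $\pi_1P\to\Z\nu$ restricts to a homomorphism on $\ker\theta$,
so vanishes there and factors through $\nu$.
Hence $f$ induces an isomorphism on $H^1$.
The formula $f_*(f^*a\cap[P])=a\cap[Q]$ now gives isomorphisms on $H_2$ and $H_3$.
\end{proof}

\section{groups with $H^2(\pi;\Z\pi)=0$}

\begin{proof}[Proof of the Main Theorem]
Suppose that $H^2(\pi;\Z\pi)=0$.
Then $X=Z\cup_KB$ is obtained by attaching a finite graph to the boundaries of the
$PD_4$-pairs of groups $(Z_j,K_j)$.
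Thicken each vertex of the graph to an oriented copy of $(D^4,S^3)$,
and each edge to a 1-handle.
There are two ways to attach each handle, differing by a reflection at one end.
Choose the one for which the fundamental classes at its ends extend across it,
with coefficients $\Z^w$.
The result is a $PD_4$-pair $(X',Y')$ with orientation character $w$,
whose fundamental class extends $z$.

Shrinking the discs and handles back to the graph is a homotopy equivalence $X'\to X$
which maps $Y'$ to $B$.
There is one component $Y_i'$ of $Y'$ for each $B_i$.
It is the connected sum of the components of the core of $B_i$
and one $S^2$-bundle over $S^1$ for each loop (or is $S^3$ if $\nu_i=1$).
Hence $Y_i'\to B_i$ is an isomorphism on $\pi_1$, and $Y'$ is $\pi_1$-injective.

Both $[X]$ and $[X']$ map to the class in $H_4(X,B;\Z^w)$ corresponding to $z$.
Taking boundaries, $[Y]$ and $[Y']$ have the same image in
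$H_3(B;\Z^w)=\oplus H_3(\nu_i;\Z^w)$.
The kernel of $\pi_1Y_i\to\nu_i$ is perfect, by \eqref{perf}.
So Lemma \ref{deg} gives $\Z\nu_i$-homology equivalences $f_i:Y_i\to Y_i'$
inducing these epimorphisms.
As $B$ is aspherical, the composite $Y\to Y'\to B$ is homotopic to the original map.
Therefore
\[
(X,Y)\simeq\bigl(X'\cup\MCyl(f_1)\cup\dots\cup\MCyl(f_m),\,Y\bigr).
\]
If $Y$ is $\pi_1$-injective then $H^2(\pi;\Z\pi)=0$ by \eqref{perf},
and each $f_i$ is a homotopy equivalence by Whitehead's theorem.

Conversely, suppose that $(X,Y)$ is assembled as in the statement, in any order,
and let $(U,V)$ be the disjoint union of the pairs of groups used.
Mapping cylinders do not change the homotopy type of the ambient space,
so up to homotopy $X$ is obtained from $U$ by adding vertices and edges.
Hence the components of $\wt U$ and $\wt V$ are contractible, and
$H^2(X)\cong H^2(U)\cong H_2(U,V)=0$.
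\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Write $\pi=G_1*\dots*G_r*F(s)$ as in \S2. Since $\pi$ is not free, $r\geq1$.
Each $G_j$ has a finite classifying space, $\cd G_j\leq3$,
and $H^q(G_j;\Z G_j)=0$ for $q\leq2$.
So $G_j$ is a duality group of dimension 3.

Let $B_i$ have $r_i$ core components and $s_i$ loops.
Since $Z\cup_KB$ is connected and $Z\neq\emptyset$, each $r_i\geq1$.
The equivalence of $C_*(B,K)$ and $C_*(X_0,Z)$ gives, on taking Euler characteristics,
\[
\textstyle\sum_{i=1}^m(r_i+s_i-1)=r+s-1.
\]
So at most $r+s-1$ terms are nonzero.
If the $i$th term is zero then $B_i$ deformation retracts to a component of $K$,
and $\nu_i$ is a $PD_3$-group by Lemma \ref{pieces}.
If $r+s=1$ then every term is zero and $(X,B)\simeq(Z,K)$.
\end{proof}

\section{cohomological dimension at most 2}

Here the splitting is dictated by the boundary.
Detecting a tree by means of $H^1(\pi;\Z\pi)$ is a familiar device; see \cite{DD}.

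\begin{lemma}\label{sum}
If $\cd\pi\leq2$ then $Y$ is connected, and every decomposition $Y\simeq N_1\#N_2$
extends to a decomposition $(X,Y)\simeq(X_1,N_1)\natural(X_2,N_2)$
into finite aspherical $PD_4$-pairs.
\end{lemma}

\begin{proof}
Since $H_p(X,Y)\cong H^{4-p}(X)=0$ for $p\leq1$, the space $\wt Y$ is connected,
and so is $Y$.
For this proof put $K=N_1\sqcup N_2$ and $B=K\cup e^1\simeq N_1\vee N_2$.
Up to homotopy $B$ is $Y$ with a 3-cell attached along the separating sphere.
As $\pi_2X=0$, we may assume that $Y\subset B\subset X$.
Since $H^q(B,Y)=0$ for $q\leq2$, \eqref{van} gives $H^q(X,B)=0$ for $q\leq3$.

Let $\rho_i$ be the image of $\pi_1N_i$ in $\pi$, and put $X_i=K(\rho_i,1)$ and $Z=X_1\sqcup X_2$.
The $\Lambda$-valued cocycle dual to $e^1$ records the signed number of times
a loop in $\wt B$ crosses each lift of $e^1$.
Its class extends to $X$, and $\wt X$ is simply connected, so these numbers are all zero.
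Collapsing each component of $\wt K$ to a point therefore turns $\wt B$ into a tree.
The group $\pi$ acts on it with quotient a segment, trivial edge group,
and vertex groups $\rho_1$ and $\rho_2$.
Hence $\pi=\rho_1*\rho_2$ and $X\simeq Z\cup_KB$.
The $X_i$ and $N_i$ are finite, by Lemma \ref{wedge}.

It remains to check duality.
As $\cd\rho_i\leq2$, we have $[K]=\partial z$ for some $z\in H_4(Z,K;\Z^w)$.
For $q\geq3$ both $H^q(Z)$ and $H_{4-q}(Z,K)$ vanish,
the latter because $\pi_1N_i$ maps onto $\rho_i$.
For $q\leq2$ the restriction $H^q(Z)\to H^q(K)$ is bijective,
since $H^*(Z,K)\cong H^*(X,B)$, and so is
$\partial:H_{4-q}(Z,K)\to H_{3-q}(K)$, since $Z$ is aspherical.
The formula $\partial(a\cap z)=\pm a|_K\cap[K]$ shows that $\cap z$ is bijective,
and Lemma \ref{crit} applies.
\end{proof}

Theorems \ref{A} and \ref{B} refer to the indecomposable summands of $Y$,
and so need the following result of Turaev \cite{Tu}, Crisp \cite{Cr} and Hillman
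\cite[Theorems 2.7 and 4.8, Corollary 7.10.1]{Hi20}, also used in \cite{DH}.
\emph{If a finite connected $PD_3$-complex has no orientation-reversing element of order $2$
in its fundamental group, then it is a connected sum of aspherical $PD_3$-complexes,
$S^2$-bundles over $S^1$, and $PD_3$-complexes whose groups are generated by
elements of finite order.}

\begin{proof}[Proof of Theorems \ref{A} and \ref{B}]
This result applies to $Y$, because $w_1Y$ factors through the torsion-free group $\pi$.
Let $\Sigma$ be the sum of those summands whose groups map trivially to $\pi$
(or $S^3$ if there are none).
These include all summands of the third kind.
Each remaining summand $N_i$ is aspherical or an $S^2$-bundle, and so is indecomposable.
Repeated use of Lemma \ref{sum} gives
\[
(X,Y)\simeq(X_1,N_1)\natural\dots\natural(X_k,N_k)\natural(C,\Sigma),
\]
with $C$ contractible.
Thus $C$ is equivalent to the cone on $\Sigma$, and $\Sigma$ is a homology sphere by duality.
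This proves Theorem \ref{B}.

If $\pi\cong F(r)$ then $\pi_1X_i\cong F(r_i)$, with $\sum r_i=r$.
Choose a basis of $F(r_i)$ on which $w$ is constant,
and apply the construction of \S4 to $(X_i,N_i)$.
The cores are empty and $N_i$ is connected, so $X'$ is a single 4-disc with $r_i$ handles,
all untwisted or all twisted.
This is $E(r_i)$, and Theorem \ref{A} follows.
\end{proof}

\section{finiteness, and a question}

\begin{proposition}
If $H^2(\pi;\Z\pi)=0$ then the following are equivalent:
\begin{enumerate}
\item every $\nu_i$ is finitely presented;
\item the pairs $(Z_j,K_j)$ and $(X',Y')$ constructed above are finite;
\item $(X,Y)$ has some assembly, as in the Main Theorem, from finite pairs of groups.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume (1).
The chain complex $C_*(Y_i';\Z\nu_i)$ is equivalent to the finite free complex
$C_*(Y_i;\Z\nu_i)$, so $Y_i'$ is finite \cite{WaF}.
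Turning the handles upside down, we obtain $B_i$ from $Y_i'$, up to homotopy,
by attaching finitely many cells.
So $B_i$ is finite, and hence so is $K$, by Lemma \ref{wedge}.
We already know that $Z$ is finite. Thus (1) implies (2), and clearly (2) implies (3).

Assume (3), and follow the images of the boundary groups in the ambient group
through the assembly.
A mapping cylinder does not change them, since a $\Z\pi_1N$-homology equivalence onto $N$
is surjective on $\pi_1$.
A 1-handle replaces two of them by their free product,
or one of them by its free product with $\Z$.
So they remain finitely presented.
\end{proof}

We do not know whether these conditions always hold.
A counterexample would yield a $PD_3$-group which is not finitely presented.

\end{document}
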